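\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{case}{Case}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\sS}{\mathbf{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title{On special birational transformations of a projective space into a complete intersection}
\author{Claude}
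\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a smooth complete intersection which is the image of a special quadratic birational transformation of $\PP^n$ is a projective space or a quadric. If the base locus is nondegenerate and secant defective, it is a Severi variety or a hyperplane section of one. There is no restriction on the dimension or on the degree of the inverse. For $n\geq 8$, this gives all special birational transformations, of any degree, into a smooth complete intersection whose inverse has base locus of codimension at least three.
\end{abstract}

\section*{Introduction}

Let $\varphi:\PP^n\dashrightarrow\sS\subseteq\PP^{n+m}$ be a birational map given by forms of degree $a\geq2$, with inverse given by forms of degree $d$. One calls $(a,d)$ the type of $\varphi$, and calls $\varphi$ special when its base scheme $\B$ is smooth and connected.

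The known classifications fix either the type or the size of $\B$. For type $(2,2)$, Ein and Shepherd-Barron \cite{ESB} proved that $\B$ is a Severi variety when $\sS=\PP^n$. Staglian\`o \cite{St} proved that it is a hyperplane section of a Severi variety when $\sS$ is a smooth quadric. Alzati and Sierra \cite{AS2} treated other targets. Li \cite{Li} treated smooth hypersurfaces, and also smooth complete intersections under the assumption that the base locus $\B'$ of $\varphi^{-1}$ is smooth. Type $(2,1)$ was settled by Fu and Hwang \cite{FH}, and Cremona transformations of types $(2,3)$ and $(2,5)$ were studied by Russo \cite{Ru}. For base loci of dimension at most three or of codimension two, see \cite{CK,ESB,AS1,St,St2}.

Here we fix neither the type nor the dimension. Our main result, Theorem \ref{thm:main}, says that \emph{if $\varphi$ is special and quadratic and $\sS$ is a smooth complete intersection, then $\sS$ is $\PP^n$ or a quadric}. It also says that, apart from the inverse of the stereographic projection, \emph{there are only seven such transformations with secant defective base locus}. They come from the four Severi varieties and from three of their hyperplane sections. For nonlinear $\sS$, the classification is complete whenever $4\nmid n$. In Corollary \ref{cor:anydegree} we allow any $a$: for $n\geq8$, nothing new appears as long as $\mathrm{codim}_{\sS}(\B')\geq3$.

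The proof plays two constraints against each other. Let $\Delta_1,\ldots,\Delta_m$ be the degrees of the equations of $\sS$, let $\delta$ be the secant defect of $\B$, and let $a=2\leq d$. The Chern character of the graph of $\varphi$ gives, for $\delta>0$,
\[
\textstyle\sum_i(\Delta_i-1)(d-\Delta_i)=(2d-1)(d-2)
\]
(Proposition \ref{prop:identity}). This carries the comparison of canonical classes in \cite{ESB,St} one degree higher. The idea of combining numerical relations on the graph with Barth-type theorems goes back to Crauder and Katz \cite{CK2}. The second constraint is
\[
\textstyle\sum_i(\Delta_i-1)\leq\delta+1
\]
(Proposition \ref{prop:bound}). It comes from the normal bundles in $\sS$ of the linear spaces lying over the points of $\B$.

Two questions are not settled here. When $\delta=0$ we determine $\sS$ and the type of $\varphi$, but we do not classify $\B$. We also do not treat the case $a\geq3$, $\mathrm{codim}_{\sS}(\B')=2$. The last section contains consequences for singular hypersurfaces and for arbitrary prime Fano targets.

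\section{Reminders and notation}\label{sec:reminders}

We work over $\mathbb{C}$. Characteristic classes are taken in rational cohomology.

\begin{notation}\label{notation}
Let $n\geq3$. Let $\sS\subseteq\PP^{n+m}$ be smooth, nondegenerate and linearly normal, with $\Pic(\sS)=\ZZ\langle\O_{\sS}(1)\rangle$. Let $\varphi:\PP^n\dashrightarrow\sS$ be a special birational transformation of type $(a,d)$, with $a\geq2$. Put
\[
r=\dim(\B),\quad r'=\dim(\B'),\quad c=n-r-1,\quad c'=n-r'-1,
\]
and define the coindex $u$ by $-K_{\sS}=\O_{\sS}(n+1-u)$. We write $h$ for the hyperplane class of $\B$ and $\N$ for its normal bundle in $\PP^n$. If $\sS$ is a complete intersection, its equations have degrees $\Delta_1,\ldots,\Delta_m\geq2$, and $u=\sum(\Delta_i-1)$. We allow $m=0$.
\end{notation}

\paragraph{The graph}
Let $X=\mathrm{Bl}_{\B}(\PP^n)\subset\PP^n\times\sS$, with projections $\pi,\pi'$. Let $H,H'$ be the two hyperplane classes, and put $E=\pi^{-1}(\B)$ and $E'=\pi'^{-1}(\B')$. By \cite[\S2]{ESB} and \cite[\S2]{AS1}, $E'$ is a reduced irreducible divisor, $\pi'$ is an isomorphism off $E'$, and
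\[
H'=aH-E,\qquad H=dH'-E',
\]
\[
K_X=-(n+1)H+cE=-(n+1-u)H'+c'E'.
\]
It follows that $K_X=-c'H-cH'$ and
\begin{equation}\label{eq:num}
n+1=ac+c',\qquad u=(a-1)c-(d-1)c'.
\end{equation}
If $a=2$, then $\pi(E')=\Sec(\B)$ is a hypersurface of degree $2d-1$. Moreover $\B$ is a $QEL$-variety, that is, its general entry locus is a quadric of dimension $\delta=2r+1-\dim\Sec(\B)$. In this case
\begin{equation}\label{eq:num2}
\delta=c'-1,\quad r=c+c'-2,\quad r'=2c-2,\quad c=(d-1)c'+u.
\end{equation}

\paragraph{The fibers of $\pi'$}
Let $U\subseteq\B'_{\mathrm{red}}$ be the dense open set of points $z$ whose fiber $F_z=\pi'^{-1}(z)$ has dimension $c'$. Its complement has codimension at least two, because $E'$ is irreducible.

We use \cite[Theorem 4.1]{AW}: if a birational contraction of a manifold is supported by $K+kL$, with $L$ relatively ample, then near a fiber of dimension $k$ it is the blow-up of a smooth center of codimension $k+1$. Take $L=H$ and $k=c'$. Then $U$ is smooth, and $\pi'$ is the blow-up of $U$ over a neighborhood of $U$. For $z\in U$, the map $\pi$ embeds $F_z\simeq\PP^{c'}$ as a linear space.

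\paragraph{Barth--Larsen theorems}
Let $Y\subset\PP^N$ be smooth and connected of dimension $k$. Then $H^j(Y,\QQ)=H^j(\PP^N,\QQ)$ for $j\leq2k-N$. If $2k-N\geq2$, then $\Pic(Y)$ is generated by $\O_Y(1)$. See \cite{Ba,La}.

\paragraph{$QEL$-varieties}
Let $Y\subset\PP^N$ be a smooth nondegenerate $QEL$-variety of dimension $k$ and secant defect $\epsilon>0$. We shall use the following results.
\begin{itemize}
\item[(Q1)] Two general points of $Y$ lie on a smooth conic $C\subseteq Y$, with $-K_Y\cdot C=k+\epsilon$. If $\Sec(Y)=\PP^N$, then $Y$ is linearly normal \cite[Theorem 2.1, Proposition 1.3]{Ru}.
\item[(Q2)] If $\epsilon\geq3$, the lines of $Y$ through a general point form a smooth $QEL$-variety in $\PP^{k-1}$. It has dimension $(k+\epsilon)/2-2$ and secant defect $\epsilon-2$, and its secant variety is $\PP^{k-1}$ \cite[Theorem 2.3]{Ru}.
\item[(Q3)] Suppose that $Y$ is linearly normal and that $\O_Y(1)$ does not generate $\Pic(Y)$. By \cite[Theorem 2.2]{IR}, $Y$ is one of the following:
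\begin{itemize}
\item[(a)] the Veronese variety $\nu_2(\PP^k)$;
\item[(b)] its projection from $\langle\nu_2(\PP^s)\rangle$, with $0\leq s\leq k-2$;
\item[(c)] a hyperplane section of $\PP^p\times\PP^q$, with $p,q\geq2$;
\item[(d)] a Segre variety $\PP^p\times\PP^q$.
\end{itemize}
Here $\epsilon=1$ in (a)--(c) and $\epsilon=2$ in (d).
\end{itemize}

\section{Properties of the base locus}

\begin{lemma}\label{lem:pic}
Let $a=2$, $d\geq2$ and $\delta>0$. Then $\B$ is nondegenerate and linearly normal. Either $\Pic(\B)=\ZZ\langle h\rangle$, or $\B$ is the Veronese surface, $\PP^2\times\PP^2$, or a hyperplane section of $\PP^2\times\PP^2$. In these three cases $d=2$ and $u\leq1$. In every case $c_1(\N)\in\QQ h$.
\end{lemma}

\begin{proof}
$\B$ is nondegenerate because $\Sec(\B)$ is a nonlinear hypersurface. We have $H-E=K_X+(c'-1)H+(c+1)H'$. So Kawamata--Viehweg vanishing gives $H^1(\PP^n,\mathcal{I}_{\B}(1))=H^1(X,H-E)=0$.

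Now impose $n=2r+2-\delta$ on the varieties in (Q3). In case (a) we get $r=2$. In case (b), with $t=r-s\geq2$, we get $(s+1)(t-2)+t(t-3)/2=0$, which has no solution. In cases (c) and (d) we get $pq=p+q$, so $p=q=2$.

Each of the three remaining varieties has canonical class proportional to $h$ and a cubic secant hypersurface. Hence $d=2$, and \eqref{eq:num2} gives $u=0,0,1$ respectively.
\end{proof}

There is an exact sequence $0\to\T_X\to\pi^*\T_{\PP^n}\to j_*(\pi^*\N/\O_E(E))\to0$, where $j$ is the inclusion of $E$. Suppose that $c_1(\N)=\kappa h$. By Grothendieck--Riemann--Roch,
\begin{equation}\label{eq:ch2}
2\,\ch_2(\T_X)=(n+1)H^2-2\kappa HE+(c+2)E^2.
\end{equation}
If in addition $2\,\ch_2(\N)=\theta h^2$, then also
\begin{equation}\label{eq:ch3}
6\,\ch_3(\T_X)=(n+1)H^3-3\theta H^2E+3\kappa HE^2-cE^3.
\end{equation}
Indeed, these are read off from the terms of degree $2$ and $3$ of
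\[
(n+1)e^H-1-\left(c+1+\kappa H+\theta H^2/2-e^E\right)\left(1-e^{-E}\right).
\]

\begin{lemma}\label{lem:kappa}
If $c'\geq2$ and $c_1(\N)=\kappa h$, then $2a\kappa=(c+2)a^2+ac-2$. In particular $\kappa=3(c+1)/2$ when $a=2$.
\end{lemma}

\begin{proof}
Let $z\in U$. The bundle $\T_X|_{F_z}$ has a filtration with quotients $\T_{F_z}$, $\O^{r'}$ and $\O(-1)$. So $2\,\ch_2(\T_X)$ restricts to $(c'+2)H^2$ on $F_z$, where $H^2\neq0$. On the other hand $E=aH$ on $F_z$, so \eqref{eq:ch2} gives
\[
n+1-2a\kappa+(c+2)a^2=c'+2.
\]
We conclude by \eqref{eq:num}.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $a=2$, $d\geq2$ and $\delta>0$. If $\sS$ is a complete intersection, then
\begin{equation}\label{eq:identity}
\sum_{i=1}^m(\Delta_i-1)(d-\Delta_i)=(2d-1)(d-2).
\end{equation}
\end{proposition}

\begin{proof}
$\B'$ has codimension $c'+1\geq3$ in $\sS$. Hence a general linear surface section of $\sS$ misses $\B'$, and we may regard it as a surface in $X$. On this surface $H=dH'$, $E=(2d-1)H'$, and
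\[
2\,\ch_2(\T_X)=2\,\ch_2(\T_{\sS})=\Big(n+1-\sum(\Delta_i^2-1)\Big)H'^2.
\]
By \eqref{eq:ch2} and Lemmas \ref{lem:pic} and \ref{lem:kappa}, with $n+1=2c+c'$, we get
\begin{align*}
2c+c'-\sum(\Delta_i^2-1)
&=(2c+c')d^2-3(c+1)d(2d-1)+(c+2)(2d-1)^2\\
&=c'd^2-c(d-1)+(2d-1)(d-2).
\end{align*}
By \eqref{eq:num2}, this reads $(d+1)u-\sum(\Delta_i^2-1)=(2d-1)(d-2)$. Substituting $u=\sum(\Delta_i-1)$ gives \eqref{eq:identity}.
\end{proof}

Let $a=2$, let $\N'$ be the normal bundle of $U$ in $\sS$, and put $\mathcal{V}=\N'(-d)$. Then $\pi'^{-1}(U)$ is the bundle of lines in $\mathcal{V}$, with tautological subbundle $\O(E'-dH')=\O(-H)$. So the equation of $E\in|2H-H'|$ defines a symmetric map
\[
q:\mathcal{V}\longrightarrow\mathcal{V}^*(-1),
\]
and $F_z\cap E$ is the quadric $q_z=0$.

\begin{proposition}\label{prop:curve}
Let $a=2$, $d\geq2$ and $\delta>0$.
\begin{enumerate}
\item If $d=2$ and $u>0$, then $\{z\in U:\det q_z=0\}$ is nonempty, of dimension at least $2c-3$.
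\item If $\delta\geq5$, then $c=4d+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $u\geq0$, \eqref{eq:num2} gives $c\geq2$ and $r'\geq2$. A general linear curve section $C$ of $\B'_{\mathrm{red}}$ is smooth, irreducible and contained in $U$. Define $\nu\in\QQ$ by $\deg(\N'|_C)=\nu\deg(C)$.

On the $\PP^{c'}$-bundle $Y=\pi'^{-1}(C)$ we have $H'^2=0$, and the classes $H^j$ and $H^{j-1}H'$ are linearly independent for $1\leq j\leq c'$. Since $\pi'$ is a blow-up near $Y$,
\[
\ch(\T_X|_Y)=(c'+1+\nu H')e^{-E'}-1+e^{E'}+\pi'^*\ch(\T_U|_C).
\]
Substituting $E'=dH'-H$, we find
\begin{align}
2\,\ch_2(\T_X|_Y)&=(c'+2)H^2+2\big(\nu-d(c'+2)\big)HH',\label{eq:Y2}\\
6\,\ch_3(\T_X|_Y)&=c'H^3+3(\nu-dc')H^2H'.\label{eq:Y3}
\end{align}
Now substitute $E=2H-H'$ in \eqref{eq:ch2}. The coefficient of $HH'$ is $2\kappa-4(c+2)=-(c+5)$. Comparison with \eqref{eq:Y2} gives
\begin{equation}\label{eq:nu}
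\nu=d(c'+2)-(c+5)/2.
\end{equation}

(1) On $C$, the determinant of $q$ is a section of a line bundle of degree
\[
\big(2d(c'+1)-2\nu-(c'+1)\big)\deg(C)=(c-c'+4-2d)\deg(C).
\]
For $d=2$ this equals $u\deg(C)>0$. So $\det q$ vanishes somewhere on $U$, and hence on a set of dimension at least $r'-1=2c-3$.

(2) $\B$ projects isomorphically into $\PP^{n-1}$, and $2r-(n-1)=\delta-1\geq4$. By Barth's theorem $H^4(\B,\QQ)=\QQ h^2$, so \eqref{eq:ch3} applies. We compare it with \eqref{eq:Y3}. The coefficients of $H^3$ give $n+1-6\theta+12\kappa-8c=c'$, that is, $\theta=2c+3$. The coefficients of $H^2H'$ then give
\[
\nu-dc'=\theta-4\kappa+4c=-3.
\]
Together with \eqref{eq:nu}, this yields $c=4d+1$.
\end{proof}

\section{Linear spaces in the image}

In this section $a=2$, $d\geq2$, and $\sS$ is a complete intersection.

For $x\in\B$, put $\Lambda_x=\pi^{-1}(x)\simeq\PP^c$. The map $\pi'$ embeds $\Lambda_x$ in $\sS$ as a linear space, and we identify it with its image. Let $\M_x$ be its normal bundle in $\sS$, which has rank $r+1$. Since $\sS$ is smooth, there is an exact sequence of vector bundles on $\Lambda_x$
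\begin{equation}\label{eq:conormal}
0\longrightarrow\bigoplus_i\O(-\Delta_i)\longrightarrow\O(-1)^{r+1+m}\longrightarrow\M_x^*\longrightarrow0.
\end{equation}
The normal bundle of $\Lambda_x$ in $E$ is trivial, so $d\pi'$ induces a map $\alpha_x:\O^r\to\M_x$.

Near a point over $U$, the map $\pi'$ has the form $(s,t,y)\mapsto(s,t,ty)$, with $E'=\{t=0\}$. Hence $(d\pi')^{-1}$ has a simple pole along $E'$. It therefore defines a morphism $\beta:\pi'^*\T_{\sS}\to\T_X(E')$ on all of $X$. In these coordinates one also sees that, at a point of $F_z$ with $z\in U$, the image of $\beta$ is the tangent space of $F_z$.

Compose $\beta|_E$ with the projection onto $\O_E(E+E')$. The composite kills $d\pi'(\T_E)$. Since $E+E'=H+(d-1)H'$, we obtain for every $x\in\B$ a map
\[
\sigma_x:\M_x\longrightarrow\O(d-1),\qquad\sigma_x\circ\alpha_x=0.
\]
Let $Z_x\subseteq\Lambda_x$ be its zero set. The construction gives two properties.
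\begin{itemize}
\item[(A)] At a point of $\Lambda_x\setminus E'$, the map $\alpha_x$ is injective and $\sigma_x$ is nonzero. Such points exist for general $x$, since $E\neq E'$.
\item[(B)] A point $z\in\Lambda_x\cap U$ lies in $Z_x$ if and only if $F_z$ is tangent to $E$ at $(x,z)$, that is, if and only if $x$ lies in the kernel of $q_z$.
\end{itemize}

\begin{proposition}\label{prop:bound}
We have $u\leq\delta+1$.
\end{proposition}

\begin{proof}
Suppose that $u\geq c'+1$. By \eqref{eq:num2}, this means $c\geq dc'+1$. Fix a general $x\in\B$, omit it from the notation, and choose $z\in\Lambda\setminus E'$. Let $P\simeq\PP^{c-1}$ be the space of lines of $\Lambda$ through $z$. Let $p:\mathrm{Bl}_z(\Lambda)\to P$ be the universal line, and let $L$ be the pull-back of $\O_\Lambda(1)$. We also write $\M$ for its pull-backs.

\begin{claim}\label{claim:lines}
There is a curve in $P$ parametrizing lines $\ell$ such that $\sigma|_\ell$ has at least $d-1$ zeros, counted with multiplicity.
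\end{claim}

\begin{proof}[Proof of the Claim]
By \eqref{eq:conormal}, for every line $\ell$ the space $H^0(\ell,\M^*)\simeq\bigoplus H^1(\ell,\O(-\Delta_i))$ has dimension $u$. So $\mathcal{A}=p_*\M^*$ is a vector bundle with these spaces as fibers. Since $p_*L=\O_P\oplus\O_P(1)$, relative duality gives
\[
\mathcal{A}\simeq\bigoplus_iR^1p_*L^{-\Delta_i}\simeq\bigoplus_i\bigoplus_{j=1}^{\Delta_i-1}\O_P(-j).
\]
Thus $\mathcal{A}^*$ is ample.

The transpose of $\alpha$ induces a map $\gamma:\mathcal{A}\to\O_P^r$. The locus where $\gamma$ is not injective has expected codimension $r-u+1=dc'-1$. This number is positive and smaller than $\dim P$. By the theorem of Fulton and Lazarsfeld \cite{FL}, a degeneracy locus of nonnegative expected dimension is nonempty when the bundle of homomorphisms is ample. So our locus is nonempty, and it contains a curve.

For $\ell$ on this curve there is a nonzero $\tau\in H^0(\ell,\M^*)$ with $\tau\circ\alpha=0$. By (A), the kernel of $\M^*|_\ell\to\O_\ell^r$ is a line bundle $\mathcal{K}$. It has the section $\tau$, so $\deg\mathcal{K}\geq0$. The claim follows, because $\sigma|_\ell$ is a section of $\mathcal{K}(d-1)$.
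\end{proof}

Let $\Gamma$ be the normalization of an irreducible curve as in Claim \ref{claim:lines}. Let $\Sigma\to\Gamma$ be the induced ruled surface, and let $e\subset\Sigma$ be the section contracted to $z$. The bundle $L$ is nef and big on $\Sigma$, so $H^0(\Sigma,L^{-k})=H^1(\Sigma,L^{-k})=0$ for $k>0$. By \eqref{eq:conormal},
\begin{equation}\label{eq:vanishing}
H^0(\Sigma,\M^*\otimes L^{-k})=0\qquad\text{for all }k\geq0.
\end{equation}

Let $D$ be the divisorial part of the zero scheme of $\sigma$ on $\Sigma$. By the claim, $D$ has degree $j\geq d-1$ on the rulings. Since $\sigma(z)\neq0$, it is disjoint from $e$. So $\O(D)\otimes L^{-j}$ is trivial on the rulings and on $e$, and hence is trivial. Dividing $\sigma$ by the equation of $D$, we get a nonzero section of $\M^*\otimes L^{d-1-j}$. This contradicts \eqref{eq:vanishing}.
\end{proof}

\begin{remark}
Both hypotheses on $\sS$ are needed. In \cite[Example 4.5]{St}, $\delta=0$ and $\sS$ is a singular factorial cubic. The quadrics through a quintic rational normal scroll in $\PP^6$ give $\delta=0$ and $\sS=\mathbb{G}(1,4)$ \cite{AS1}. In both examples $u=2$.
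\end{remark}

\begin{proposition}\label{prop:d2}
If $d=2$, then $u\leq1$.
\end{proposition}

\begin{proof}
Suppose that $u\geq2$. Then $\delta>0$ by Proposition \ref{prop:bound}, all the $\Delta_i$ equal $2$ by \eqref{eq:identity}, and $\Pic(\B)=\ZZ\langle h\rangle$ by Lemma \ref{lem:pic}. Moreover $c=c'+u$, so that
\begin{equation}\label{eq:rsmall}
r=2c-u-2\leq2c-4.
\end{equation}

\begin{claim}\label{claim:finite}
For every $x\in\B$, either $\sigma_x=0$ or $Z_x$ is finite.
\end{claim}

\begin{proof}[Proof of the Claim]
Twisting \eqref{eq:conormal} gives $0\to\O(-1)^m\to\O^{r+1+m}\to\M_x^*(1)\to0$. So a nonzero $\sigma_x$ lifts to a nonzero constant vector. Along $Z_x$ this vector is a nowhere vanishing section of $\O(-1)^m$. Hence $Z_x$ contains no curve.
\end{proof}

\begin{claim}\label{claim:nonzero}
The set $\{z\in U:q_z=0\}$ has codimension at least two in $U$.
\end{claim}

\begin{proof}[Proof of the Claim]
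It is a proper subset, since $E\neq E'$. Suppose that it contains a prime divisor $D$. The closure $G$ of $\pi'^{-1}(D)$ has dimension $n-2$, so it is a prime divisor of $E$. By (B), $G\cap\Lambda_x\subseteq Z_x$ for all $x$.

If $G$ dominates $\B$, then $\dim Z_x\geq c-1>0$ for general $x$. This contradicts (A) and Claim \ref{claim:finite}. Otherwise $G=\pi^{-1}(\B_1)$ for a divisor $\B_1\subset\B$. This divisor is ample, so it meets the positive dimensional set $\pi(F_z\cap E)$ for every $z\in U$. Then $U\subseteq\pi'(G)=\overline{D}$, which is absurd.
\end{proof}

Consider the set
\[
V=\{(x,z)\in E:\ z\in U,\ q_z\neq0,\ x\in\ker q_z\}.
\]
By Proposition \ref{prop:curve}(1) and Claim \ref{claim:nonzero}, we have $\dim V\geq2c-3$. By \eqref{eq:rsmall}, some fiber $V_x$ of $V\to\B$ is infinite. By (B), $V_x\subseteq Z_x$, and so $\sigma_x=0$ by Claim \ref{claim:finite}. Then (A) gives $\Lambda_x\subset E'$, and (B) shows that $V_x$ is open in $\Lambda_x$. Therefore $\dim V_x=c$.

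For $z\in V_x$, the scheme $\pi(F_z)\cap\B$ is a quadric hypersurface of $\pi(F_z)$ which is singular at $x$. So $\pi(F_z)$ lies in the embedded tangent space of $\B$ at $x$. The sets $\pi(F_z\setminus E)$, for $z\in V_x$, are pairwise disjoint and have dimension $c'$. It follows that $r\geq c+c'$, whereas $r=c+c'-2$.
\end{proof}

\section{Transformations of type $(2,d)$ into a smooth complete intersection}

\begin{theorem}\label{thm:main}
Let $\varphi:\PP^n\dashrightarrow\sS$, with $n\geq3$, be a special birational transformation of type $(2,d)$ into a smooth complete intersection. Then $\sS$ is $\PP^n$ or a quadric. More precisely, one of the following holds:
\begin{enumerate}
\item[(i)] $d=1$, $\sS$ is a quadric, and $\varphi^{-1}$ is the projection from a point of $\sS$;
\item[(ii)] $d=2$, $\sS=\PP^n$, $n\in\{5,8,14,26\}$, and $\B$ is a Severi variety;
\item[(iii)] $d=2$, $\sS$ is a quadric, $n\in\{7,13,25\}$, and $\B$ is a hyperplane section of a Severi variety;
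\item[(iv)] $\delta=0$, $n=2r+2$, $\sS=\PP^n$, and $d=r+2$;
\item[(v)] $\delta=0$, $n=2r+2$, $\sS$ is a quadric, $d=r+1$, and $r$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
We distinguish four cases.

\begin{case}[$d=1$]
The map $\varphi^{-1}$ is the projection from a linear space $\PP^{m-1}$ containing $\B'$. By \eqref{eq:num2} we have $u=c$, and
\[
2c-2=r'\leq m-1\leq u-1=c-1.
\]
So $u=c=1$ and $r'=0$, which is (i).
\end{case}

\begin{case}[$d\geq2$, $\delta=0$]
Here $c'=1$, $c=r+1$ and $d=r+2-u$. Proposition \ref{prop:bound} gives $u\leq1$. If $u=0$ we have (iv).

Let $u=1$, so that $\sS$ is a smooth quadric of dimension $2c$. For general $z\in U$, the line $\pi(F_z)$ meets $\B$ in two distinct points $x,y$, and $z\in\Lambda_x\cap\Lambda_y$. Every $z'\in\Lambda_x\cap\Lambda_y$ has at least two preimages in $X$, so it lies in $\B'$. If $z'\in U$, then $\pi(F_{z'})=\langle x,y\rangle$, whence $z'=z$. So $z$ is an isolated point of the linear space $\Lambda_x\cap\Lambda_y$, which therefore has dimension $0$.

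Since $\B$ is connected, $\Lambda_x$ and $\Lambda_y$ belong to the same family of maximal linear subspaces of $\sS$. The dimension of their intersection is then congruent to $c$ modulo $2$. Hence $c$ is even, and we have (v).
\end{case}

\begin{case}[$d=2$, $\delta>0$]
By Proposition \ref{prop:d2}, $\sS$ is $\PP^n$ or a smooth quadric. The base locus of a special transformation of type $(2,2)$ is a Severi variety in the first case \cite[Theorem 2.6]{ESB}. In the second case it is a hyperplane section of a Severi variety \cite[Theorem 5.1]{St}. The hyperplane section of the Veronese surface has $\delta=0$, so we obtain (ii) and (iii).
\end{case}

\begin{case}[$d\geq3$, $\delta>0$]
We show that this cannot happen. The left side of \eqref{eq:identity} is at most $(d-2)u$. Together with Proposition \ref{prop:bound}, this gives
\[
5\leq2d-1\leq u\leq\delta+1.
\]
If $\delta\geq5$, then Proposition \ref{prop:curve}(2) and \eqref{eq:num2} give
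\[
4d+1=c=(d-1)(\delta+1)+u\geq6(d-1)+2d-1.
\]
So $d\leq2$, a contradiction. There remains
\[
\delta=4,\quad d=3,\quad u=5,\quad c=15,\quad r=18,\quad n=34.
\]

By (Q2) and (Q1), the lines of $\B$ through a general point form a linearly normal $QEL$-variety $\mathcal{L}\subset\PP^{17}$ of dimension $9$ and secant defect $2$. It contains conics of anticanonical degree $11$. As this number is odd, $\O_{\mathcal{L}}(1)$ does not generate $\Pic(\mathcal{L})$. By (Q3), $\mathcal{L}=\PP^p\times\PP^q$ with $p+q=9$ and $(p+1)(q+1)=18$. That is, $\mathcal{L}=\PP^1\times\PP^8$. So $\B$ is covered by linear spaces of dimension $9$.

By Sato's theorem \cite{Sa}, a manifold of dimension $2k$ covered by linear spaces of dimension $k$ is a linear projective bundle, a quadric, or $\mathbb{G}(1,k+1)$. By Lemma \ref{lem:pic}, $\Pic(\B)=\ZZ\langle h\rangle$ and $h^0(\B,h)=35$. But the ample generators of $\PP^{18}$, of the $18$-dimensional quadric and of $\mathbb{G}(1,10)$ have $19$, $20$ and $55$ independent sections. This contradiction ends the proof.\qedhere
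\end{case}
\end{proof}

Table \ref{tab} collects the result. For the examples in the last two rows, see \cite{CK,HKS} and \cite[Examples 4.1 and 4.4]{St}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $\sS$ & $d$ & $\delta$ & $\B$\\
\hline\hline
$\geq3$ & quadric & $1$ & $n-2$ & quadric of codimension $2$\\
\hline
$5,8,14,26$ & $\PP^n$ & $2$ & $1,2,4,8$ & Severi variety\\
\hline
$7,13,25$ & quadric & $2$ & $1,3,7$ & section of a Severi variety\\
\hline
$2r+2$ & $\PP^n$ & $r+2$ & $0$ & examples for $r=1,2,3$\\
\hline
$2r+2$, $r$ odd & quadric & $r+1$ & $0$ & examples for $r=1,3$\\
\hline
\end{tabular}
\caption{Special quadratic transformations into a smooth complete intersection.}
\label{tab}
\end{table}

\section{Complements}

We first remove the assumption that $\varphi$ is quadratic.

\begin{proposition}\label{prop:degree}
Let $\varphi$ be as in Notation \ref{notation}. If $n\geq8$ and $\mathrm{codim}_{\sS}(\B')\geq3$, then $a=2$.
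\end{proposition}

\begin{proof}
Suppose that $a\geq3$. We have $c'\geq2$, and $2r-n=(a-2)c+c'-3$ by \eqref{eq:num}. This is smaller than $2$ only for
\[
(a,c,c')\in\{(3,1,2),\,(3,1,3),\,(4,1,2),\,(3,2,2)\},
\]
where $n=4,5,5,7$ respectively. So $\Pic(\B)=\ZZ\langle h\rangle$ by Barth--Larsen, and $c_1(\N)=\kappa h$ with $\kappa\in\ZZ$. Lemma \ref{lem:kappa} now says that $a$ divides $2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:anydegree}
Let $n\geq8$, and let $\varphi$ be a special birational transformation of any type from $\PP^n$ into a smooth complete intersection. If $\mathrm{codim}_{\sS}(\B')\geq3$, then $\varphi$ is as in (i), (ii) or (iii) of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:degree} we have $a=2$, and then $\delta=c'-1>0$.
\end{proof}

When $\B'$ has larger codimension, we need not assume that $\sS$ is a complete intersection.

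\begin{corollary}
Let $\varphi$ be as in Notation \ref{notation}, with $\mathrm{codim}_{\sS}(\B')\geq7$. Then either $\varphi$ is of type $(2,1)$, and so is classified in \cite{FH}, or $\B$ is the Cartan variety $E_6\subset\PP^{26}$ or a hyperplane section of it.
\end{corollary}

\begin{proof}
We have $c'\geq6$. If $a\geq3$, then $n\geq8$ by \eqref{eq:num}, against Proposition \ref{prop:degree}. So $a=2$ and $\delta\geq5$.

Let $d\geq2$. Proposition \ref{prop:curve}(2) gives $c=4d+1$. Hence $n\geq23$ and $u=c-(d-1)c'\leq7-2d\leq3$. A prime Fano manifold of coindex at most $3$ and dimension greater than $10$, embedded by its ample generator, is a complete intersection \cite{Fu,Mu}. So Theorem \ref{thm:main} applies.
\end{proof}

Finally, Proposition \ref{prop:identity} also applies to the singular hypersurfaces studied in \cite{St}.

\begin{corollary}
Let $\varphi:\PP^n\dashrightarrow\sS\subset\PP^{n+1}$ be a special birational transformation of type $(2,d)$, with $d\geq2$, into a factorial hypersurface of degree $\Delta\geq2$. Assume that $\B'\not\subseteq\mathrm{sing}(\sS)$ as sets. If $\B$ is secant defective, then $d=\Delta=2$.
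\end{corollary}

\begin{proof}
By \cite[Proposition 3.1]{St} and its proof, the facts about the graph recalled in \S\ref{sec:reminders} hold in this setting. Moreover $\pi'$ is a smooth blow-up over a general point of $\B'$. Since $\sS\setminus\B'$ is smooth, the proofs of Lemmas \ref{lem:pic} and \ref{lem:kappa} and of Proposition \ref{prop:identity} apply unchanged. Therefore
\[
(\Delta-1)(d-\Delta)=(2d-1)(d-2).
\]
The left side is at most $(d-1)^2/4$, which is smaller than the right side when $d\geq3$. So $d=2$, and then $\Delta=2$.
\end{proof}

In particular, none of the four numerical cases left in \cite[Propositions 7.2 and 7.3]{St} occurs. For smooth $\sS$, this last fact is due to Li \cite{Li}.

\end{document}
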